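# The Ultraviolet Fixed Point of Quantum Einstein Gravity in an All-Order Curvature Truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that four-dimensional Quantum Einstein Gravity (QEG) has a non-Gaussian fixed point with exactly two relevant directions in a truncation containing one curvature invariant of every order. The invariants are chosen so that only the massless graviton propagates on spheres. The proof covers every smooth, positive, decreasing and rapidly decaying cutoff profile, and uses no numerics. The fixed point is unique up to the topological term, is defined on spheres of every radius, and has positive Newton and cosmological constants. Its relevant exponents are 4 and a number between 2 and 23/8. We construct the UV critical surface as a convergent series. We also prove that the original Einstein–Hilbert flow has a non-Gaussian fixed point for all these cutoffs.

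The Euclidean Einstein–Hilbert action

$$S_{\rm EH}=\frac1{16\pi G}\int d^4x\sqrt g\,(2\Lambda-R)\tag{1}$$

does not lead to a renormalizable expansion in $G$. Weinberg suggested that the metric might still be quantized by removing the cutoff at a non-Gaussian fixed point of the renormalization group (RG) [1]. This "asymptotic safety" scenario needs two things. The fixed point must exist. The set $\mathcal S_{\rm UV}$ of trajectories that approach it as the scale $k$ goes to infinity must also have a finite dimension $\Delta_{\rm UV}$, which is the number of free parameters. Small perturbations of the fixed point behave as $e^{-\theta t}$, with $t=\ln(k/k_0)$, and are called relevant if ${\rm Re}\,\theta>0$.

Both questions are usually studied with truncations of the flow equation for the effective average action [2,3],

$$\partial_t\Gamma_k=\tfrac12\,{\rm STr}\Big[\big(\Gamma_k^{(2)}+\mathcal R_k\big)^{-1}\partial_t\mathcal R_k\Big].\tag{2}$$

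Lauscher and Reuter [4] kept the two terms of (1) and then added $R^2$. They found a fixed point with positive couplings for each cutoff they tried. They conjectured that no admissible cutoff removes it, that it survives in larger truncations, and that $\Delta_{\rm UV}$ is finite.

The evidence has since grown considerably [5]. Numerical studies reach $R^{70}$ [6] and 144 terms built from the Riemann tensor [7], with three and up to four relevant directions, respectively. The two-loop counterterm has also been included [8]. For an unrestricted function $f(R)$ and particular cutoffs, global fixed points have been obtained numerically [9,10], and in closed form at isolated values of the cutoff parameters [10]. In proper-time flows, all powers of $R$ can be absorbed into field redefinitions, which leaves a fixed point for Newton's constant [11]. The strongest general theorems are due to Benedetti [12] and to Mitchell, Morris and Stulga [13]. They use Sturm–Liouville theory to show that an $f(R)$ fixed point has finitely many relevant directions. They assume that the fixed point exists, and they do not determine the number.

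Here we prove existence and uniqueness, and determine $\Delta_{\rm UV}$, in a truncation with infinitely many couplings and for an infinite-dimensional class of cutoffs. The ansatz, in the background field approximation, is

$$\Gamma_k=\int d^4x\sqrt g\,\Big\{f_k(R)+3f_k''(R)\big(\mathcal G-\tfrac16R^2\big)\Big\}+\text{gauge fixing and ghosts},\tag{3}$$

where $f_k$ is arbitrary and $\mathcal G$ is the Gauss–Bonnet density. We project the flow on spheres. A linear $f_k$ gives (1), and $f_k=R^2$ gives the topological term $6\mathcal G$. Each higher power gives a new invariant.

The combination $\mathcal G-R^2/6$ is quadratic in the Weyl tensor and the traceless Ricci tensor. It is therefore of second order in the fluctuation around a sphere of curvature $\bar R$, and to this order its prefactor can be evaluated at $\bar R$. The $\mathcal G$ term is then topological. The remainder $f_k(R)-\frac12f_k''(\bar R)R^2$ has zero second derivative at $\bar R$. Hence the Hessian of (3) is exactly that of $\int\sqrt g\,(U_k-Z_kR)$, with

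$$Z_k(\bar R)=\bar Rf_k''-f_k',\qquad U_k(\bar R)=f_k-\bar Rf_k'+\tfrac12\bar R^2f_k''.\tag{4}$$

Actions with this property are known in classical gravity as Einstein-like [14]. They belong to the general class whose flows were derived in [15].

We use the parametrization of Falls [16], $g_{\mu\nu}=(1+h/2)^{1/2}\,\bar g_{\mu\rho}(e^{\hat h})^\rho{}_\nu$ with $\hat h$ traceless. The volume is linear in $h$, so $U_k$ drops out of the Hessian. As shown in [16], the quadratic action is then gauge invariant and equals

$$Z_k(\bar R)\int d^4x\sqrt{\bar g}\,\Big\{\tfrac14h^{T}_{\mu\nu}\Delta_2h^{T\mu\nu}-\tfrac3{32}\phi\,\Delta_0\,\phi\Big\}.\tag{5}$$

Here $h^T$ is transverse and traceless, and $\phi$ is the gauge invariant scalar. The gauge modes cancel against the ghosts, and we regulate both alike. There remains the Jacobian $(\det\Delta_1\det\Delta_0)^{1/2}$ on transverse vectors and scalars. The operators are

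$$\Delta_2=-\bar\nabla^2+\bar R/6,\qquad \Delta_1=-\bar\nabla^2-\bar R/4,\qquad \Delta_0=-\bar\nabla^2-\bar R/3 .$$

On the unit sphere $\Delta_2$ has eigenvalues $\mu_l=l(l+3)$, while $\Delta_1$ and $\Delta_0$ have eigenvalues $\nu_l=\mu_l-4$. The multiplicities are (see e.g. [13])

$$m_2=\tfrac56(\mu_l-4)(2l+3),\quad m_1=\tfrac12(\nu_l+4)(2l+3),\quad m_0=\tfrac16(\nu_l+6)(2l+3).\tag{6}$$

The $l=1$ zero modes belong to Killing and conformal Killing vectors and are omitted. We keep all modes with $l\ge2$, and the constant mode of $\phi$.

We call a shape function $r$ *admissible* if it is smooth on $[0,\infty)$, satisfies $r(0)=1$, $r>0$ and $r'\le0$, and decays faster than any power together with its derivatives. The exponential family $sy/(e^{sy}-1)$ of [4] is admissible for every $s>0$. In the Jacobian the cutoff replaces $\Delta$ by $\Delta+k^2r(\Delta/k^2)$. In (5) it has the sign of the kinetic term, as in [3], and replaces $Z_k(\bar R)|\Delta|$ by $Z_k(\bar R)|\Delta|+Z_k(0)\,k^2r(\Delta/k^2)$. For the constant mode we take $r=1$.

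On a sphere of radius $a$ put $x=(ka)^{-2}$ and $\varphi(x,t)=\frac{8\pi^2}3k^{-4}f_k(12k^2x)$, so that $\Gamma_k=\varphi/x^2$. With $g=k^2G_k$ and $\lambda=\Lambda_k/k^2$ we have $\varphi(0)=\pi\lambda/3g$. Define

$$E=2\varphi-x\varphi',\qquad \zeta=-\varphi'(0)=\frac{2\pi}g,\qquad w=\frac{Z_k(\bar R)}{Z_k(0)}=-\frac{E'}\zeta,\qquad \eta=-2-\partial_t\ln\zeta .\tag{7}$$

Equation (2) becomes

$$\partial_t\varphi+2E=P_\eta(x,w)-N(x),\tag{8}$$

where

$$\begin{aligned}
P_\eta(x,w)&=x^2\Big\{\frac{1-\eta/2}{1+4xw}+\sum_{l\ge2}\big[m_2\,q_\eta(x\mu_l,w)+m_0\,q_\eta(x\nu_l,w)\big]\Big\},\\
N(x)&=x^2\sum_{l\ge2}(m_1+m_0)\,q_0(x\nu_l,1),\qquad q_\eta(y,w)=\frac{(1-\eta/2)\,r(y)-yr'(y)}{wy+r(y)} .
\end{aligned}\tag{9}$$

The coefficient of $x^2$ in $\varphi$ multiplies the Euler number and does not appear on the right of (8). As in [11,17], it is allowed to run. By a *fixed point* we therefore mean a solution

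$$\varphi(x,t)=\varphi_*(x)+c\,t\,x^2\tag{10}$$

with three properties. The function $\varphi_*$ is smooth on $[0,\infty)$. The function $w$ is positive, so that (9) has no poles. Finally, $\Gamma_k$ has a finite limit on each sphere as $k\to0$, so that the infrared cutoff can be removed.

Our main result is expressed through the positive numbers

$$\Phi_n=\int_0^\infty dy\,y^{n-1}\,\frac{r-yr'}{y+r},\qquad\tilde\Phi_n=\int_0^\infty dy\,y^{n-1}\,\frac{r}{y+r}<\Phi_n .\tag{11}$$

**Theorem.** *Let $r$ be any admissible shape function.*

*(i) The flow (8) has exactly one fixed point, up to a constant multiple of $x^2$. It has $c>0$ and*

$$g_*=\frac{12\pi}{16\Phi_1+7\tilde\Phi_1},\qquad\lambda_*=\frac{3\Phi_2+9\tilde\Phi_2}{16\Phi_1+7\tilde\Phi_1}.\tag{12}$$

*(ii) The exponents of its smooth, polynomially bounded eigenperturbations are real and simple. They are*

$$\theta_1=4,\qquad\theta_2=2+\frac{7\tilde\Phi_1}{8\Phi_1}\in\big(2,\tfrac{23}8\big),\qquad 0=\theta_3>\theta_4>\theta_5>\dots\to-\infty ,\tag{13}$$

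*where $\theta_3$ belongs to the topological term.*

*(iii) Up to that term, the solutions of the nonlinear flow that approach the fixed point as $k\to\infty$, in the sense of item 7 below, form a two-parameter family. Thus $\Delta_{\rm UV}=2$.*

The proof needs the behavior of the sums (9) at small and large $x$. Let $F$ be smooth and rapidly decaying with its derivatives, and let $\omega_l$ be $\mu_l$ or $\nu_l$. Each multiplicity in (6) has the form $m=(\alpha\omega_l+\beta)\,d\omega_l/dl$. Apply the Euler–Maclaurin formula of order $M$ to $\sum_{l\ge2}mF(x\omega_l)$. The integral is $x^{-2}\int_{x\omega_2}^\infty(\alpha y+\beta x)F\,dy$, and the endpoint terms are smooth in $x\ge0$. The remainder is bounded by a constant times the $L^1$ norm of the $M$th $l$-derivative of the summand. Rescaling $l+\frac32$ by $\sqrt x$ shows that this is $O(x^{M/2-2})$. Each $x$-derivative costs one power of $x$, because $x\partial_x$ only replaces $F$ by $yF'$. Since $M$ is arbitrary,

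$$x^2\sum_{l\ge2}m\,F(x\omega_l)=\alpha\int_0^\infty yF\,dy+\beta x\int_0^\infty F\,dy+O(x^2)\tag{14}$$

is smooth up to $x=0$. The argument also applies to $w$-derivatives, locally uniformly in ${\rm Re}\,w>0$. So $P_\eta$ and $N$ are smooth, and

$$\begin{aligned}P_\eta(x,1)&=\Phi_2-\tfrac\eta2\tilde\Phi_2-\tfrac73\big(\Phi_1-\tfrac\eta2\tilde\Phi_1\big)x+O(x^2),\\ N(x)&=\tfrac23\Phi_2+3\Phi_1x+O(x^2).\end{aligned}\tag{15}$$

As $x\to\infty$, the sums over $l\ge2$ and their derivatives decay faster than any power, uniformly for $w$ bounded below by a positive constant. Hence $N,N'\to0$, and for every $n$

$$P_\eta=\frac{(1-\eta/2)\,x^2}{1+4xw}+O(x^{-n}),\qquad\partial_wP_\eta=-\frac{(4-2\eta)\,x^3}{(1+4xw)^2}+O(x^{-n}).\tag{16}$$

We first treat the couplings $g$ and $\lambda$, starting with the flow of [3,4].

**(1)** *Existence for the Original Flow*: With the linear split of the metric, the harmonic gauge with gauge parameter 1 and the "type A" cutoff of [4], the Einstein–Hilbert truncation has a fixed point with $g_*,\lambda_*>0$ for every admissible $r$.

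Put $A=2r-yr'>0$ and $\delta=y+r-2\lambda$. At anomalous dimension $-2$, the fixed point conditions of [3] in four dimensions read

$$\begin{aligned}\frac{8\pi\lambda}g&=I(\lambda)\equiv10\int_0^\infty\frac{yA}\delta\,dy-8\Phi_2,\\ \frac{6\pi}g&=J(\lambda)\equiv\int_0^\infty\Big(\frac{18y}{\delta^2}-\frac5\delta\Big)A\,dy+J_0,\end{aligned}\tag{17}$$

with $J_0=4\Phi_1+6\int_0^\infty y(r-yr')(y+r)^{-2}dy$. Let $2\lambda_c=\min(y+r)>0$. On $[0,\lambda_c)$ we have $I\ge2\Phi_2>0$. It therefore suffices to find a zero in $(0,\lambda_c)$ of

$$4\lambda J-3I=\int_0^\infty\frac A\delta\Big[\frac{72\lambda y}\delta-20\lambda-30y\Big]dy+4\lambda J_0+24\Phi_2 .\tag{18}$$

This function is negative at $\lambda=0$. We show that it tends to $+\infty$ as $\lambda\to\lambda_c$.

Fix $y_1>0$ and consider $y\ge y_1$. The bracket exceeds 1 wherever $\delta$ is small enough, and elsewhere the integrand is at least $-C(1+y)A$. The contribution of this range is thus bounded below. It diverges if the range contains a minimum point of $y+r$, since $\int A\,dy/\delta$ does. If $y=0$ is not a minimum point, we choose $y_1$ so that $\delta$ stays away from zero on $[0,y_1]$, and the claim follows.

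Otherwise $\lambda_c=\frac12$, and $\varepsilon\le\delta\le y+\varepsilon$ with $\varepsilon=1-2\lambda$. Take $y_1=\frac1{10}$. For $y\le\varepsilon$ the integrand is at least $-13A/\varepsilon$, so this part is bounded below. For $\varepsilon\le y\le y_1$ the bracket is at least $16\lambda-3\ge1$, and $1/\delta\ge1/(2y)$. This part diverges at least like $\ln(1/\varepsilon)$, which completes the proof.

**(2)** *Decoupling*: The higher invariants in (3) do not change the flow of $g$ and $\lambda$. Indeed, (4) gives $Z_k'=\bar Rf_k'''$ and $U_k'=\frac12\bar R^2f_k'''$. The Hessian thus differs from the Einstein–Hilbert one only at order $\bar R^2$, in every gauge and parametrization. In particular, the values of $g_*$ and $\lambda_*$ from item 1 receive no corrections from any order of (3). A decoupling of this kind was observed for a single invariant in [8].

**(3)** *Position of the Fixed Point*: We return to (8). Since $w=1+O(x^2)$, its orders $x^0$ and $x^1$ follow from (15):

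$$(\partial_t+4)\,\varphi(0)=\tfrac13\Phi_2-\tfrac\eta2\tilde\Phi_2,\qquad\eta\,\big(\zeta-\tfrac76\tilde\Phi_1\big)=-\tfrac{16}3\Phi_1 .\tag{19}$$

A fixed point has $\eta=-2$. This forces $\zeta_*=\frac83\Phi_1+\frac76\tilde\Phi_1$ and $\varphi_*(0)=\frac1{12}\Phi_2+\frac14\tilde\Phi_2$, which is (12).

The remaining items concern the full function $\varphi$.

**(4)** *Existence and Uniqueness to All Orders*: We prove part (i). Write $P=P_{-2}$. The fixed point equation is of first order in $E$:

$$2E+cx^2=P(x,-E'/\zeta_*)-N(x).\tag{20}$$

For every $x\ge0$ we have $\partial_wP<0$, and $P\to0$ as $w\to\infty$. As $w\to0$, $q_{-2}$ increases to $2-yr'/r\ge2$, so $P\to\infty$. Hence $S=P(x,w)$ has a smooth inverse $w=W(x,S)$, defined for all $S>0$ and decreasing in $S$. Equation (20) with $w(0)=1$ is equivalent to

$$S'=2cx+N'(x)-2\zeta_*W(x,S),\qquad S(0)=P(0,1),\tag{21}$$

with $2E=S-N-cx^2$.

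The value of $\zeta_*$ gives $S'(0)=\partial_xP(0,1)$, so $w'(0)=0$ and $E''(0)=0$. Every solution of (21) therefore yields a smooth $\varphi_*$, unique up to a multiple of $x^2$:

$$\varphi_*=\tfrac12E(0)-\zeta_*x-x^2\int_0^x\big[E(\xi)-E(0)+\zeta_*\xi\big]\,\xi^{-3}d\xi .$$

It remains to select $c$. Let $S_c$ be the maximal solution of (21). It increases with $c$ by the comparison theorem. Since $S_c-N-cx^2$ is decreasing, $S_c$ either exists for all $x$ or tends to zero at a finite $x$.

**(a)** By (16), $P(x,bx)\to1/(2b)$ for each $b>0$. Monotonicity then gives $W(x,\sigma)/x\to1/(2\sigma)$ for each $\sigma>0$. Therefore

$$S'\ge x\,[\,2c-\zeta_*/\sigma+o(1)\,]\qquad\text{wherever }S\ge\sigma,\tag{22}$$

and the reverse inequality holds wherever $S\le\sigma$. The term $o(1)$ depends only on $x$ and $\sigma$. If $2c\sigma>\zeta_*$, a solution lying above $\sigma$ at a sufficiently large $x$ is therefore global and unbounded. If $2c\sigma<\zeta_*$, a solution lying below $\sigma$ at a sufficiently large $x$ reaches zero.

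**(b)** Let $\mathcal A$ be the set of $c$ for which $S_c$ reaches zero. For $c\le0$ the solution is bounded above, so (a) gives $(-\infty,0]\subset\mathcal A$. On bounded $x$-intervals, $W\to\infty$ uniformly as $S\to0$. Hence $S'\le-1$ there once $S$ is small, locally uniformly in $c$. Together with continuous dependence on $c$, this shows that $\mathcal A$ is open.

**(c)** Let $\mathcal B\subset(0,\infty)$ be the set of $c$ for which $S_c$ is global and unbounded. It is open by (a) and continuous dependence. To see that it is not empty, put $\sigma=S(0)/2$. Choose $x_0>0$ such that the solution with $c=0$ exceeds $\sigma$ on $[0,x_0]$; the same then holds for all $c>0$. On $[x_0,\infty)$ we have $2\zeta_*W(x,\sigma)+|N'|\le Cx$ for some $C$. Thus $S'\ge(2c-C)x$ while $S\ge\sigma$, and every $c>C/2$ lies in $\mathcal B$.

**(d)** The real line is connected, so some $c_*$ lies in neither set. It is positive, and $S_*=S_{c_*}$ is global and bounded. By (a),

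$$S_*(x)\to\frac{\zeta_*}{2c_*},\qquad \frac{w_*(x)}x\to\frac{c_*}{\zeta_*}\qquad(x\to\infty).\tag{23}$$

At fixed radius, $\partial_t\Gamma_k=(S_*-N)/x^2=O(k^4)$. So $\Gamma_k$ converges as $k\to0$, and we have a fixed point.

For $c_2>c_1$, (21) gives $(S_{c_2}-S_{c_1})'\ge2(c_2-c_1)x$. If $c<c_*$, then $S_c\le S_*-(c_*-c)x^2$, and $S_c$ reaches zero. If $c>c_*$, then $S_c\ge(c-c_*)x^2$, and $\Gamma_k$ diverges as $k\to0$. This proves (i).

**(5)** *The Stability Operator*: Perturb the fixed point by $e^{-\theta t}v(x)$, and write $v_0=v(0)$ and $v_1=v'(0)$. Then $\delta\eta=-\theta v_1/\zeta_*$ and $\delta w=(xv''-v'+v_1w_*)/\zeta_*$. The linearization of (8) is

$$D\,(xv''-v'+v_1w_*)-2xv'+(4-\theta)v=-\frac{\theta v_1}{\zeta_*}\,\partial_\eta P_\eta(x,w_*),\tag{24}$$

where $D(x)=-\partial_wP(x,w_*)/\zeta_*$ is smooth and positive. By (16) and (23), $xD\to\zeta_*/(2c_*^2)$. In particular $xD\le K$ for some constant $K$.

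For $v=x^2u$, equation (24) reduces to $\mathcal Mu=\theta u$, where

$$\begin{gathered}\mathcal Mu=D\,(xu''+3u')-2xu'=\frac{(pu')'}\rho,\\ p=x^3e^{-B},\qquad\rho=\frac{x^2e^{-B}}D,\qquad B(x)=\int_0^x\frac{2\,d\xi}{D}.\end{gathered}\tag{25}$$

As in [12,13], this is a Sturm–Liouville problem. The new feature is that $\mathcal M$ has no potential term, because a constant $u$ is the topological term. Since $B'\ge2x/K$, both $p$ and $\rho$ have Gaussian decay. The closed form $\int p|u'|^2$, on its maximal domain in $L^2(\rho\,dx)$, defines $\mathcal M$ as a self-adjoint operator. It satisfies $\mathcal M\le0$, and its kernel consists of the constants. We need four further properties.

**(a)** *The spectrum is discrete.* Expand $\int p\,|u'-xu/K|^2\ge0$, integrate by parts and use $xD\le K$. This gives

$$\int_0^\infty p\,|u'|^2dx\ \ge\ \int_0^\infty\Big(\frac{x^2}K-4\Big)\rho\,|u|^2dx .\tag{26}$$

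It suffices to do so for functions of bounded support, which are dense in the form domain because $p\le K\rho$. On bounded intervals, the substitution $x=s^2$ makes the form norm equivalent to the $H^1$ norm of radial functions on a six-dimensional ball. Rellich's theorem and (26) show that the resolvent is compact.

**(b)** *Solutions are regular at the origin.* Let $u$ in the domain of $\mathcal M$ solve $(\mathcal M-\theta)u=j$, where $\theta$ is real and $j$ is real, continuous and polynomially bounded. With $H=\theta u+j$, the weak form of the equation gives

$$pu'=\int_0^x\rho H\,d\xi=-\int_x^\infty\rho H\,d\xi .\tag{27}$$

By the Cauchy–Schwarz inequality, $u'=O(x^{-3/2})$ near zero. Inserting $u=O(x^{-1/2})$ into (27) shows that $u$ is continuous there. The identity $u'(x)=e^{B(x)}\int_0^1s^2\,(e^{-B}H/D)(sx)\,ds$ then shows that $u$ is $C^1$. By induction, $u$ is smooth if $j$ is.

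**(c)** *Solutions obey a comparison principle and are polynomially bounded.* Let $\bar u>0$ be smooth, lie in the form domain, and satisfy $(\mathcal M-\theta)\bar u\le-|j|$ for $x>X$. Suppose either that $X=0$ and $\theta>0$, or that $X^2>K(4+|\theta|)$ and $|u(X)|\le\bar u(X)$. Testing with $u_+=\max(\pm u-\bar u,0)$ on $(X,\infty)$ gives $\int(p\,u_+'^2+\theta\rho\,u_+^2)\le0$. This forces $u_+=0$, directly in the first case and by (26) in the second. Hence $|u|\le\bar u$ for $x>X$.

Since $(\mathcal M-\theta)x^n=[\,n(n+2)D/x-2n-\theta\,]\,x^n$, we may take $\bar u=Cx^n$ with $n$, $X$ and $C$ large.

**(d)** *There are no other eigenfunctions.* Let $u$ be a smooth, polynomially bounded solution of $\mathcal Mu=\theta u$, with $\theta$ complex. Then $pu'=\theta\int_0^x\rho u\,d\xi$ has a limit at infinity. The limit is zero, since otherwise $u$ would grow faster than any power. So $pu'$ decays faster than any power, and integration by parts gives $\theta\int\rho|u|^2=-\int p|u'|^2$. Thus $u$ lies in the form domain and is an eigenfunction of the self-adjoint operator. The eigenvalues are simple, because the Wronskian $p(u_1u_2'-u_2u_1')$ is constant and vanishes at $x=0$.

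**(6)** *Critical Exponents*: We prove part (ii). The bracket multiplying $D$ in (24) is $O(x^2)$. By (15), the orders $x^0$ and $x^1$ of (24) give

$$(4-\theta)\,v_0=\frac{\theta\,\tilde\Phi_2}{2\zeta_*}\,v_1,\qquad(\theta-\theta_2)\,v_1=0,\tag{28}$$

with $\theta_2$ as in (13). There are three cases.

If $v_0=v_1=0$, then $v=x^2u$ with $u$ smooth. By item 5, the exponents are precisely the eigenvalues $0=\theta_3>\theta_4>\dots\to-\infty$ of $\mathcal M$.

If $v_1=0$ and $v_0\ne0$, then $\theta=4$, and $v=1$ is a solution.

If $v_1\neq0$, then $\theta=\theta_2$. Put $v=v_0+v_1x+x^2u$, with $v_0$ given by (28). Equation (24) becomes $(\mathcal M-\theta_2)u=j$, where $j$ is smooth and polynomially bounded. As $\theta_2>0$, a solution exists, and it is smooth and polynomially bounded by items 5(b) and 5(c).

In the last two cases, two solutions with the same $v_0$ and $v_1$ differ by $x^2u$, where $\mathcal Mu=\theta u$ with $\theta>0$. Hence they coincide. The bounds on $\theta_2$ follow from (11). This proves (ii).

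**(7)** *The UV Critical Surface*: We prove part (iii). By (19), $\zeta$ obeys an autonomous analytic equation whose derivative at $\zeta_*$ is $-\theta_2$. No multiple of $\theta_2$ equals 4, so there is no resonance. The solutions of (19) that tend to the fixed point are therefore

$$\zeta=\zeta(\epsilon),\qquad\varphi(0)=\varphi_*(0)+\gamma(\epsilon)+C_1e^{-4t},\qquad\epsilon=C_2e^{-\theta_2t}.$$

Here $\zeta(\epsilon)=\zeta_*+\epsilon+\dots$ and $\gamma(\epsilon)=O(\epsilon)$ are analytic, and $C_1,C_2$ are arbitrary real numbers. Choose a smooth function $\chi(x)$ of compact support that equals 1 near zero, and write

$$\varphi=\hat\varphi+x^2u,\qquad\hat\varphi=\varphi_*+c_*tx^2+C_1e^{-4t}+\chi\,\big[\gamma-(\zeta-\zeta_*)x\big].\tag{29}$$

We consider solutions defined for large $t$ such that $u$ is $C^1$, the combination $xu''+3u'$ is continuous up to $x=0$, and $w$ is bounded below by a positive constant. Such a solution *approaches the fixed point* if $u\to0$ uniformly in $x$ as $t\to\infty$. A nonzero constant limit would only shift the topological coupling. We show that there is exactly one such solution for each $(C_1,C_2)$.

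**(a)** *The equation for $u$.* Put $\psi=D\,(xu''+3u')$, and let $\hat w$ and $\hat E$ be formed from $\hat\varphi$. Equation (8) becomes $\partial_tu+\mathcal Mu=\mathcal N(\epsilon,\psi)$, with

$$\mathcal N=\psi+x^{-2}\Big[P_\eta\Big(x,\ \hat w+\frac{x^2\psi}{\zeta D}\Big)-N-\partial_t\hat\varphi-2\hat E\Big].\tag{30}$$

The constant $C_1$ cancels. Let $\mathcal Y$ be the Banach space of continuous functions on $[0,\infty)$ with norm $\sup(1+x)^2|\psi|$. We claim that $\mathcal N$ is a bounded map into $\mathcal Y$ for small complex $\epsilon$ and $\psi\in\mathcal Y$.

Near $x=0$, the square bracket is $O(x^2)$ because of (19). Both $w_*$ and $Dw_*$ are bounded below by positive constants, so the argument $w$ of $P_\eta$ satisfies $|w/w_*-1|\le\frac12$ for all $x$. Termwise comparison in (9) then gives $|P_\eta|\le4S_*$. Outside the support of $\chi$, the other terms in the bracket add up to $-S_*$. Since $S_*$ is bounded, the claim follows.

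Being bounded and pointwise holomorphic, $\mathcal N$ is holomorphic. Near the origin it has a norm-convergent expansion $\sum_{m,n}\epsilon^m\mathcal N_{mn}(\psi,\dots,\psi)$ in bounded $n$-linear maps. Equation (20) and the definition of $D$ give $\mathcal N_{00}=\mathcal N_{01}=0$.

**(b)** *A uniform resolvent bound.* There is a constant $\kappa$ such that $(\mathcal M-n\theta_2)u=j$ implies $\|\psi\|\le\kappa\|j\|$ for all $n\ge1$ and $j\in\mathcal Y$.

Take $\|j\|=1$ and $\theta=n\theta_2$. Item 5(c) with a constant $\bar u$ gives $|u|\le1/\theta$, so $|H|\le2$. By (27), $u'$ and $\psi=H+2xu'$ are bounded on $[0,1]$, uniformly in $n$. For $x\ge1$, (27) gives

$$2xu'=-x^{-2}\langle\xi^2H\rangle,\qquad\langle F\rangle\equiv\int_x^\infty F(\xi)\,e^{B(x)-B(\xi)}B'(\xi)\,d\xi .\tag{31}$$

This average is normalized, and $B'\ge2\xi/K$ implies $\langle\xi^2\rangle\le x^2+K$.

Let $n\ge2$, so that $\theta\ge2\theta_2>4$. Direct calculation gives $\mathcal M(1+x)^{-2}\le4(1+x)^{-2}$, and hence $|u|\le(1+x)^{-2}/(\theta-4)$. Then $\xi^2H$ is bounded uniformly in $n$, and so is $x^2\psi$.

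Let $n=1$. By (31), $xu'$ is bounded, so $|\xi^2u(\xi)-x^2u(x)|\le C(\xi^2-x^2)$ for $\xi\ge x$. Therefore

$$x^2\psi=x^2j-\langle\xi^2j\rangle-\theta\,\big\langle\xi^2u(\xi)-x^2u(x)\big\rangle$$

is bounded as well.

**(c)** *Existence.* Insert $u=\sum_{n\ge1}\epsilon^nu_n$ into (30). At order $n$ we obtain $(\mathcal M-n\theta_2)u_n=j_n$, where $j_n$ depends only on $\psi_1,\dots,\psi_{n-1}$. By (b) and induction, $\|\psi_n\|$ and $\kappa\|j_n\|$ are bounded by the Taylor coefficients of the solution $Y(\epsilon)$ of

$$Y=\kappa\sum_{m,n}\|\mathcal N_{mn}\|\,\epsilon^mY^n,\qquad Y(0)=0 .$$

This solution is analytic by the implicit function theorem. The series for $u$, $u'$ and $\psi$ therefore converge for small $\epsilon$, uniformly in $x$. They define a solution of (8) for all sufficiently large $t$, with $u=O(\epsilon)$ and $w\ge w_*/2$.

**(d)** *Uniqueness.* Let $u$ now denote the difference of the remainders of two solutions with the same $C_1$ and $C_2$. By the mean value theorem,

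$$\partial_tu+\hat{\mathcal M}u=0,\qquad\hat{\mathcal M}u=\hat D\,(xu''+3u')-2xu',$$

and (16) gives $0<\hat D\le C(1+x)$. Hence $\hat{\mathcal M}\ln(1+x)\le3C$. For large $t_1<t_2$ and $\varepsilon>0$, the function

$$u_\varepsilon=u-\varepsilon\big[\ln(1+x)+(3C+1)(t_2-t)\big]$$

satisfies $(\partial_t+\hat{\mathcal M})u_\varepsilon>0$ and attains its maximum on $[0,\infty)\times[t_1,t_2]$.

At a maximum with $t<t_2$ we would have $\partial_tu_\varepsilon\le0$ and $\hat{\mathcal M}u_\varepsilon\le0$. This includes $x=0$, where $\hat{\mathcal M}u_\varepsilon=3\hat Du_\varepsilon'$. So the maximum lies at $t_2$. Letting $\varepsilon\to0$ and repeating the argument for $-u$ gives $\sup_x|u(x,t_1)|\le\sup_x|u(x,t_2)|$. The right side vanishes as $t_2\to\infty$, so $u=0$. This completes the proof of the theorem.

Within the truncation (3), the properties conjectured in [4] are thus proved. No admissible shape function removes the fixed point or changes the signs of $g_*$ and $\lambda_*$. Infinitely many higher invariants leave these two values unchanged, and none of them becomes relevant. Their couplings are determined by the two constants $C_1$ and $C_2$.

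The theorem does not establish asymptotic safety of the exact theory. Like [4,6–10], it rests on the background field approximation, which can affect the counting of relevant operators [18]. The projection on spheres distinguishes only one invariant per order. In particular, (3) has no independent $R^2$ or Weyl-squared coupling, so $\Delta_{\rm UV}=2$ does not conflict with the third relevant direction found when $R^2$ is included. Shape functions of compact support are not covered. For $C_2\ne0$ we have constructed the higher couplings for all sufficiently large $k$, but we have not continued them to $k=0$.

The fixed point also has a consequence for cosmology. A sphere solves the field equations of $\Gamma_k$ precisely when $E=0$. Now $E$ decreases strictly from $2\varphi_*(0)>0$ to $-\infty$. For every admissible cutoff there is therefore exactly one Euclidean de Sitter solution, with radius proportional to $1/k$. By (4), the fluctuations around it are those of Einstein gravity with a positive Newton constant. The fixed point action contains curvature terms of arbitrarily high order, yet on this background it has neither a massive spin-two ghost nor an additional scalar.
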